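\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\R{{\mathbb{R}}}
\def\T{{\mathbb{T}}}
\def\Z{{\mathbb{Z}}}
\def\U{{\mathcal{U}}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We find the order of magnitude of the number of summands needed to write every large integer as a monochromatic sum of $k$-th powers. For squares this solves a problem of S\'ark\"ozy. For his companion problem on primes we obtain an asymptotic formula.
\end{abstract}

\title{Sharp bounds for monochromatic sums of squares and primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and notation}

In \cite{S} S\'ark\"ozy asks for chromatic versions of the theorems of Lagrange and Vinogradov. Let $s_k(K)$ be the least $s$ with the following property: however the positive $k$-th powers are coloured with $K$ colours, every sufficiently large integer is a sum of at most $s$ of them, all of one colour. Define $s_k^*(K)$ in the same way using $k$-th powers of primes, so that $s_k\le s_k^*$. S\'ark\"ozy's problems are to estimate $s_2(K)$ and $s_1^*(K)$.

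Hegyv\'ari and Hennecart \cite{HH} proved polynomial upper bounds for both quantities, together with
$$
s_2(K)\ge K\exp\Big((\log 2+o(1))\frac{\log K}{\log\log K}\Big),\qquad s_1^*(K)\ge (e^\gamma+o(1))K\log\log K .
$$
Akhilesh and Ramana \cite{AR} showed that $s_2(K)\lesssim_\eps K^{2+\eps}$, and Chen \cite{C} did the same for $s_2^*$. The best upper bounds known to us are
$$
s_2(K)\le K\exp\Big((3\log 2+o(1))\frac{\log K}{\log\log K}\Big),\qquad s_1^*(K)\lesssim K\log\log K,
$$
due to Prakash, Ramana and Ramar\'e \cite{PRR} and to Ramana and Ramar\'e \cite{RR}, respectively. The first was extended to $s_2^*$ in \cite{MPR}.
\smallskip

Here we show by the circle method that colouring by residue classes is optimal up to a constant, in every degree. Let $\U_q$ be the group of $k$-th powers in $(\Z/q\Z)^\times$, let $\rho(q)=|\U_q|$, and put
$$
Q_k(K)=\max\{q \text{ squarefree}:\ \rho(q)\le K\}.
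$$

\begin{thm}[Order of magnitude]\label{thm:main}
Let $k\ge2$. With constants depending only on $k$,
$$
s_k(K)\simeq s_k^*(K)\simeq Q_k(K).
$$
\end{thm}

The function $Q_k$ is easy to evaluate. Let $p_1=3,p_2=5,\dots$ be the odd primes, let $K_J=\prod_{i\le J}\frac{p_i-1}{2}$, and define $J$ by $K_J\le K<K_{J+1}$. For large $K$ we will see that
\begin{equation}\label{eq:Q12}
Q_1(K)\simeq K\log\log K,\qquad Q_2(K)\simeq 2^JK\log\log K,
\end{equation}
and that for $k\ge 2$
\begin{equation}\label{eq:Qk}
Q_k(K)=K\exp\Big((\log k+o(1))\frac{\log K}{\log\log K}\Big).
\end{equation}
In particular the constant $3\log 2$ above can be replaced with $\log 2$.

In degrees one and two the argument can be pushed further.

\begin{thm}[Sharp constants]\label{thm:sharp}
As $K\to\infty$,
$$
s_1^*(K)=(e^\gamma+o(1))K\log\log K .
$$
If $\eps_0>0$ is fixed and $K\to\infty$ with $(1+\eps_0)K_J\le K\le(1-\eps_0)K_{J+1}$, then
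$$
s_2^*(K)=(4e^\gamma+o(1))2^JK\log\log K,\qquad \Big(\frac78+o(1)\Big)s_2^*(K)\le s_2(K)\le s_2^*(K).
$$
\end{thm}

Some restriction on $K$ is natural, since the main term doubles when $K$ passes $K_J$. We do not determine the exact constant for $s_2(K)$, nor any constant for $k\ge3$.
\bigskip

Part of our argument resembles the method by which Dasu, Demeter and Langowski \cite{DDL}, building on Bourgain \cite{B}, prove scale-free $\ell^p$-improving estimates for the paraboloid. They bound the minor arc part of the kernel on the Fourier side and the major arc part pointwise, where a divisor function appears. The key step is to replace the worst case bound for that function with one adapted to the set being tested, see \cite[Section 3]{DDL}. In Section \ref{sec:HL} we prove analogous bounds for the $k$-th powers of primes, tested on progressions of frequencies. The arithmetic loss can then be found up to a constant, and we obtain a large sieve inequality (Proposition \ref{prop:sieve}).

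In Section \ref{sec:main} we deduce Theorem \ref{thm:main}. The papers \cite{RR,PRR,MPR} bound an additive energy and then apply a finite addition theorem. We instead add up random \emph{multiples} of elements of a colour class, at several scales. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}.

Several ingredients have precedents. Periodic models of the squares and primes are used in \cite{Ru,RR,PRR}. The independence argument in Lemma \ref{lem:maj} resembles Chang's use of dissociated sets \cite{Ch}, and the count of frequencies in Section \ref{sec:main} is in the spirit of Hal\'asz \cite{Ha}. Reducing modulo one element of the set is standard in the Frobenius problem, and the sets in Lemma \ref{lem:cut} are the Gomory cuts of integer programming. The colourings giving the lower bounds are variants of those in \cite{HH}.

\subsection*{Notation}
We write $e(t)=e^{2\pi it}$, $\T=\R/\Z$ and $\Z_M=\Z/M\Z$. The fractional part of $t$ is $\{t\}$, and $\|t\|$ is its distance to $\Z$. The letter $p$ denotes a prime, $\varphi$ is Euler's function, $\gamma$ is Euler's constant, and $\omega(q)$ is the number of prime factors of $q$. For $f:\Z\to\mathbb C$ we put $\widehat f(\alpha)=\sum_nf(n)e(\alpha n)$.

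The symbols $\lesssim$ and $\simeq$ have their usual meaning. Implied constants may depend on $k$. In statements involving the measure $\mu$ below they may also depend on $R$. We abbreviate $Q(K)=Q_k(K)$.

\section{Hardy--Littlewood decomposition and a large sieve inequality}\label{sec:HL}

Fix $k\ge1$ and $R>1$. For large real $N$ define
$$
\mu=\frac1N\sum_{N<p\le RN}(\log p)\,\delta_{p^k},
$$
and let
$$
G(a,q)=\frac1{\varphi(q)}\sum_{m\in\Z_q^\times}e\Big(\frac{am^k}q\Big),\qquad v(\beta)=\frac1{kN}\sum_{N^k<n\le(RN)^k}n^{\frac1k-1}e(\beta n).
$$
Partial summation gives $|v(\beta)|\lesssim(1+N^k\|\beta\|)^{-1}$. We need the following classical estimates from the Waring--Goldbach problem, see \cite{Hua} or the survey \cite{KT}.

\begin{lem}\label{lem:classical}
There are positive integers $b$ and $b'$, depending only on $k$, for which the following hold. Put $\mathcal L=(\log N)^{b'}$.
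\begin{enumerate}
\item[(a)] If $(a,q)=1$, then $|G(a,q)|\lesssim q^{-1/3}$.
\item[(b)] If $\|\alpha-a/q\|\le\mathcal LN^{-k}$ with $(a,q)=1$ and $q\le\mathcal L$, then
$\widehat\mu(\alpha)=G(a,q)v(\alpha-a/q)+o(1)$. For all other $\alpha$ we have $\widehat\mu(\alpha)=o(1)$. Both estimates are uniform in $\alpha$ as $N\to\infty$.
\item[(c)] $\int_\T|\widehat\mu(\alpha)|^{2b}d\alpha\lesssim N^{-k}$.
\end{enumerate}
\end{lem}

Let $A(q)=q/\rho(q)$, and let $\nu_q(n)$ equal $A(q)$ if $n\bmod q\in\U_q$, and $0$ otherwise. Both $A(q)$ and $\nu_q(n)$ are multiplicative in $q$. Fourier inversion on $\Z_q$ gives
\begin{equation}\label{eq:nu}
\nu_q(n)=\sum_{d\mid q}\sum_{a\in\Z_d^\times}G(a,d)e(-an/d).
\end{equation}
For an integer $w\ge2$ put $W=\prod_{p\le w}p^w$. We decompose $\mu=\mu^{\rm maj}+\mu^{\rm min}$, where
$$
\mu^{\rm maj}(n)=\frac{n^{\frac1k-1}}{kN}\,\nu_W(n)\,\mathbf 1_{(N^k,(RN)^k]}(n).
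$$

\subsection{Minor arcs estimates}

\begin{lem}\label{lem:min}
If $N$ is large in terms of $w$, then $\|\widehat{\mu^{\rm min}}\|_{L^\infty(\T)}\lesssim w^{-1/3}$.
\end{lem}

\begin{proof}
By \eqref{eq:nu},
$$
\widehat{\mu^{\rm maj}}(\alpha)=\sum_{d\mid W}\sum_{a\in\Z_d^\times}G(a,d)v(\alpha-a/d).
$$
Suppose that $\alpha$ is close to $a/q$ in the sense of Lemma \ref{lem:classical}(b). Every other fraction in this sum is at distance at least $1/(2W\mathcal L)$ from $\alpha$, so contributes $o(1)$. If $q\mid W$, the two main terms cancel. Otherwise $q>w$, and we use Lemma \ref{lem:classical}(a).

For the remaining $\alpha$, all the fractions in the sum are at distance more than $\mathcal LN^{-k}$. Hence both $\widehat\mu(\alpha)$ and $\widehat{\mu^{\rm maj}}(\alpha)$ are $o(1)$.
\end{proof}

\subsection{Major arcs estimates}

Let $\tau(q)$ be the number of solutions of $m^k\equiv1\pmod q$. Then $A(q)=\tau(q)q/\varphi(q)$. Consequently
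\begin{equation}\label{eq:A}
1\le A(p^j)\le4k,\qquad A(p^j)=A(p)=(k,p-1)\frac p{p-1}\quad\text{if }p\nmid k .
\end{equation}
In particular $A(q)\lesssim q^{1/2}$, and $A(q)\lesssim A(q^*)$, where $q^*$ is the product of the primes dividing $q$.

The trivial pointwise bound $\nu_W\le A(W)$ is far too weak for us. It will be replaced with a bound in terms of
$$
\Delta(x)=\max\{A(r):\ r\le x,\ r\text{ squarefree}\}.
$$

\begin{lem}\label{lem:Delta}
Let $x,y,K,C\ge1$.
\begin{enumerate}
\item[(a)] $\Delta(xy)\lesssim y^{1/2}\Delta(x)$. If $x\ge\lceil y\rceil!$, then $\Delta(xy)\le4k\Delta(x)$.
\item[(b)] If $x\le CK\Delta(x)$, then $x\lesssim_CQ(K)$.
\item[(c)] $Q(K)\simeq K\Delta(Q(K))$ and $Q(2K)\lesssim Q(K)$. Moreover,
\begin{equation}\label{eq:Qmax}
Q(K)\simeq K\max\{A(r):\ r\text{ squarefree},\ \rho(r)\le K\}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $r\le xy$ be squarefree. Remove prime factors from $r$, one at a time, until what is left is at most $x$. The primes removed before the last one have product less than $y$. This and \eqref{eq:A} give the first claim. For the second, either $r$ has a prime factor $p\ge y$, and then $r/p\le x$, or $r\le\lceil y\rceil!\le x$.

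(b) We first show that for each $x\ge1$
\begin{equation}\label{eq:fill}
\text{there is a squarefree }q>x\text{ with }\rho(q)\lesssim x/\Delta(x).
\end{equation}
Choose a squarefree $r\le x$ with $A(r)=\Delta(x)$. Let $r'$ be $r$ with its two largest prime factors removed, and $r'=1$ if $\omega(r)\le2$. Then $A(r')\gtrsim\Delta(x)$, and $z=x/r'$ satisfies $z\ge\omega(r)^2$. By Chebyshev's estimates there is an absolute constant $C'$ such that $(z,C'z]$ contains more than $\sqrt z$ primes. One of them, say $p$, does not divide $r$, and $q=r'p$ satisfies \eqref{eq:fill}.

Now let $x\le CK\Delta(x)$, and let $y$ be a large constant depending on $C$. We may assume that $x>y$. By (a),
$$
\frac{x/y}{\Delta(x/y)}\lesssim y^{-1/2}CK .
$$
So \eqref{eq:fill} provides a squarefree $q>x/y$ with $\rho(q)\le K$, and hence $x<yQ(K)$.

(c) Write $Q=Q(K)$. We have $Q=\rho(Q)A(Q)\le KA(Q)\le K\Delta(Q)$. The reverse bounds follow from (b), applied with $x=K\Delta(Q)$ and with $x=KA(r)\ge r$. Finally, apply (b) with $x=Q(2K)$ and $C=2$.
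\end{proof}

Formula \eqref{eq:Qmax} and Mertens' theorem give \eqref{eq:Q12}; for $k=2$ the maximum is attained at $r=2p_1\cdots p_J$. They also show that $K\lesssim Q(K)\lesssim K^2$. To get \eqref{eq:Qk}, use the prime number theorem in progressions and the bound $A(r)\le k^{\omega(r)}r/\varphi(r)$ for squarefree $r$. This bound is an equality when all prime factors of $r$ are $1$ modulo $k$.
\smallskip

Let $M$ be an integer with $N^k\le M\le(RN)^k$. For $\xi,\xi'\in\Z_M$ and an integer $T\ge1$, consider the set and the polynomial
\begin{equation}\label{eq:Gamma}
\Gamma=\{m\xi+m'\xi':\ |m|,|m'|\le T\}\subset\Z_M,\qquad P(n)=\sum_{\zeta\in\Gamma}e(\zeta n/M).
\end{equation}
Elements of $\Gamma$ are counted without multiplicity. The set $\Gamma$ is symmetric and contains $0$. Its $h$-fold sumset is covered by $h^2$ translates of $\Gamma$.

\begin{lem}\label{lem:maj}
If $N$ is large in terms of $w$, then
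$$
\sum_n\mu^{\rm maj}(n)|P(n)|^2\lesssim\Delta(|\Gamma|)\,|\Gamma|,
$$
with a constant independent of $w$ and $\Gamma$.
\end{lem}

\begin{proof}
Call $\zeta\in\Z_M$ \emph{close} to a reduced fraction $a/q$ if $\|\zeta/M-a/q\|<1/(2M)$.

We select primes $\ell_1,\ell_2,\dots$ as follows. Suppose that some $\zeta_i\in\Gamma-\Gamma$ is close to a reduced fraction $a_i/q_i$, where $q_i>1$ divides $W$ and is coprime to $\ell_1,\dots,\ell_{i-1}$. Then let $\ell_i$ be any prime factor of $q_i$. The process stops after some number $u\ge0$ of steps.

The sums $\sum_in_ia_i/q_i$ with $0\le n_i<\ell_i$ are distinct modulo $1$. Indeed, consider the difference of two of them, and the first $i$ at which the coefficients differ. The $i$-th term has $\ell_i$ in its denominator, while the later terms do not. These sums are therefore $1/W$-separated. Each lies within $w^2/M$ of the corresponding $\sum_in_i\zeta_i/M$. Thus for large $N$
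\begin{equation}\label{eq:distinct}
\text{the elements }\sum_in_i\zeta_i\in\Z_M,\quad 0\le n_i<\ell_i,\quad\text{are distinct.}
\end{equation}

We claim that
\begin{equation}\label{eq:loss}
\prod_{i\le u}A(\ell_i^w)\lesssim\Delta(|\Gamma|).
\end{equation}
By \eqref{eq:A} we may assume that $u>12$. Let $r$ be the product of the $u-12$ smallest selected primes, and let $\ell$ be the largest prime factor of $r$. Then $u\le\ell+12\le7\ell$. Restrict \eqref{eq:distinct} to $n_i<\min(\ell_i,\ell)$. This gives $r\ell^{12}$ distinct elements of the $2u\ell$-fold sumset of $\Gamma$. Hence
$$
r\ell^{12}\le(2u\ell)^2|\Gamma|\le196\,\ell^4|\Gamma|\le\ell^{12}|\Gamma| .
$$
So $r\le|\Gamma|$, and \eqref{eq:loss} follows from \eqref{eq:A}.

We use the pointwise bound only at the selected primes. Let $W'=W/\prod_i\ell_i^w$. Fix a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $[0,R^k]$, whose Fourier transform is supported in $(-\frac12,\frac12)$. By \eqref{eq:loss},
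$$
\mu^{\rm maj}(n)\lesssim\Delta(|\Gamma|)\,\frac1M\psi(n/M)\,\nu_{W'}(n).
$$
Expanding $\nu_{W'}$ by \eqref{eq:nu}, we find that $\frac1M\sum_n\psi(n/M)\nu_{W'}(n)|P(n)|^2$ equals
$$
\sum_{\zeta,\zeta'\in\Gamma}\ \sum_{q\mid W'}\sum_{a\in\Z_q^\times}G(a,q)\,\frac1M\sum_n\psi\Big(\frac nM\Big)e\Big(\Big(\frac{\zeta-\zeta'}M-\frac aq\Big)n\Big).
$$
By Poisson summation, the inner sum vanishes unless $\zeta-\zeta'$ is close to $a/q$. Since the selection has stopped, this forces $q=1$, and then $\zeta=\zeta'$. The total is $|\Gamma|\int\psi$.
\end{proof}

\subsection{The large sieve inequality}

\begin{prop}\label{prop:sieve}
If $N$ is large in terms of $w$, then for all $\Gamma$ and $P$ as in \eqref{eq:Gamma}
$$
\sum_n\mu(n)|P(n)|^2\lesssim\Delta(|\Gamma|)\,|\Gamma|+w^{-1/3}|\Gamma|^2 .
$$
\end{prop}

\begin{proof}
The contribution of $\mu^{\rm min}$ is $\sum_{\zeta,\zeta'\in\Gamma}\widehat{\mu^{\rm min}}((\zeta-\zeta')/M)$. Now combine Lemmas \ref{lem:min} and \ref{lem:maj}.
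\end{proof}

\section{Random sums and the proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout this section $Q=Q(K)$ and $N$ is large in terms of $K$. We are given a probability measure
$$
\sigma\le2kK\mu ,
$$
with support $S$, and we fix an element $M\in S$. Since $M$ is a power of a prime larger than $N$, every nonzero integer of size at most $N$ is invertible modulo $M$.

Fix $0<\delta\le1/4$. For an integer $T\ge1$ let
$$
\Xi_T=\Big\{\xi\in\Z_M\setminus\{0\}:\ \sigma\Big(\Big\{x:\ \Big\|\frac{\xi x}M\Big\|\le\frac1{20T}\Big\}\Big)\ge1-\delta\Big\}.
$$

\begin{lem}\label{lem:count}
There is a constant $C_0=C_0(k,R)\ge1$ with the following properties.
\begin{enumerate}
\item[(a)] If $T\ge C_0Q$, then $\Xi_T$ is empty.
\item[(b)] Let $T^2\ge C_0Q$ and $L=\lceil C_0Q/T\rceil$. Any $\xi,\xi'\in\Xi_T$ satisfy $m\xi+m'\xi'=0$ for some integers with $1\le|m|,|m'|\le L$. In particular $|\Xi_T|\le2L^2$.
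\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi,\xi'\in\Xi_T$, possibly equal, and define $\Gamma$ and $P$ by \eqref{eq:Gamma}. On a set of $\sigma$-measure at least $1/2$ we have $\|\zeta x/M\|\le1/10$ for all $\zeta\in\Gamma$. On this set $|P(x)|\ge|\Gamma|/2$. By Proposition \ref{prop:sieve},
$$
|\Gamma|^2\lesssim K\sum_n\mu(n)|P(n)|^2\lesssim K\Delta(|\Gamma|)|\Gamma|+Kw^{-1/3}|\Gamma|^2 .
$$
Taking $w$ to be a large multiple of $K^3$ gives $|\Gamma|\lesssim K\Delta(|\Gamma|)$. Lemma \ref{lem:Delta}(b) now shows that
$$
|\Gamma|\le C_0Q .
$$
The order of $\xi$ exceeds $N$, so $|\Gamma|\ge\min(2T+1,N)$. This proves (a).

In (b) we may assume that $T<C_0Q$, and we have $L\le T$. Since $(T+1)(L+1)>|\Gamma|$, the pigeonhole principle gives two nontrivial relations
$$
m_1\xi+m_1'\xi'=0,\qquad m_2\xi+m_2'\xi'=0,
$$
with $|m_1|,|m_2'|\le T$ and $|m_1'|,|m_2|\le L$. All four coefficients are nonzero, because small nonzero integers are invertible.

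The integer $m_1m_2'-m_2m_1'$ annihilates $\xi$ and has size at most $2T^2\le N$, so it is zero. Hence both coefficient vectors are multiples of one primitive vector $(m,m')$, and $|m|\le|m_2|\le L$, $|m'|\le|m_1'|\le L$. Dividing by an invertible factor gives $m\xi+m'\xi'=0$. For fixed $\xi$, the ratio $m/m'$ determines $\xi'$, which gives the count.
\end{proof}

For an integer valued random variable $Z$ and $\xi\in\Z_M$, write $\widehat Z(\xi)=\mathbb E\,e(\xi Z/M)$. Let $X$ have law $\sigma$. Put $Y_T=uX$, where $u$ is independent of $X$ and uniform on $\{0,\dots,100T-1\}$. Thus $Y_T$ is a sum of fewer than $100T$ elements of $S$. We allow the empty sum.

If $\|\xi x/M\|>1/(20T)$, then summing the geometric series gives $|\mathbb E\,e(\xi ux/M)|\le1/10$. Therefore
\begin{equation}\label{eq:Y}
|\widehat{Y_T}(\xi)|\le1-\tfrac9{10}\delta\le e^{-\delta/2},\qquad\xi\notin\Xi_T\cup\{0\}.
\end{equation}
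We also have
\begin{equation}\label{eq:moment}
\sum_{\xi\in\Z_M}|\widehat X(\xi)|^{2b}\lesssim K^{2b}.
\end{equation}
Indeed, the left side is $M$ times the probability that $X_1+\dots+X_b-X_{b+1}-\dots-X_{2b}$ is a multiple of $M$, where the $X_i$ are independent copies of $X$. Only $O(1)$ multiples can occur. By Lemma \ref{lem:classical}(c), each has probability $O(K^{2b}N^{-k})$.

\begin{prop}\label{prop:Z}
For every $\eta>0$ there is $c=c(\eta,\delta,k,R)>0$ such that the following holds for all large $K$, with $T=\lceil cQ\rceil$. There is a random variable $Z$, which is always a sum of at most $\eta Q$ elements of $S$, such that
$$
\sum_{\xi\notin\Xi_T\cup\{0\}}|\widehat Z(\xi)|\le\frac14 .
$$
\end{prop}

\begin{proof}
Let $I$ be the least integer with $2^I\ge\log K$. For $0\le i\le I$ put
$$
T_i=\lceil4^{-i}cQ\rceil,\qquad r_i=2^i\lceil c^{-1/2}\rceil .
$$
Since $Q\gtrsim K$, for large $K$ we have $T_i^2\ge C_0Q$ and $T_i\le2\cdot4^{-i}cQ$.

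Let $Z$ be the sum of $2b$ copies of $X$ and of $r_i$ copies of $Y_{T_i}$ for each $i$, all independent. The number of summands from $S$ is at most
$$
2b+100\sum_iT_ir_i\le2b+800c^{1/2}Q .
$$
This is at most $\eta Q$ if $c$ is small and $K$ is large.

Given a nonzero $\xi\notin\Xi_{T_0}$, let $i\le I$ be the largest index with $\xi\notin\Xi_{T_i}$. If $i<I$, then $\xi\in\Xi_{T_{i+1}}$. By Lemma \ref{lem:count}(b) this set has $O(c^{-2}16^i)$ elements. If $i=I$, we use \eqref{eq:moment}. In view of \eqref{eq:Y}, the sum in question is
$$
\lesssim\sum_{i\ge0}c^{-2}16^i\exp\big(-\delta c^{-1/2}2^{i-1}\big)+K^{2b}\exp\big(-\tfrac12\delta c^{-1/2}\log K\big).
$$
As $c\to0$, this tends to zero uniformly in $K\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By monotonicity we may assume that $K$ is large. Take $R=2$ and $\delta=\eta=1/4$, and fix a colouring of the $k$-th powers of primes.

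For large $N$ the mass of $\mu$ is $1+o(1)$, so some colour class has $\mu$-measure at least $1/(2K)$. Let $\sigma$ be the normalized restriction of $\mu$ to this class. Let $Z$ and $T$ be given by Proposition \ref{prop:Z}, and put $T'=\lceil C_0Q\rceil$. By Lemma \ref{lem:count} we have $|\Xi_T|\lesssim1$ and $\Xi_{T'}=\emptyset$.

Add to $Z$ a large but bounded number of independent copies of $Y_{T'}$. By \eqref{eq:Y}, the resulting variable $Z'$ satisfies $\sum_{\xi\ne0}|\widehat{Z'}(\xi)|\le1/2$. By Fourier inversion, $Z'$ takes every value modulo $M$. So every residue modulo $M$ is a sum of at most $C_1Q$ elements of $S$, where $C_1=C_1(k)$.

Given a large integer $n$, define $N$ by $n=C_1Q(2N)^k$. Choose such a sum $z$ with $z\equiv n\pmod M$. Then $0\le z\le n$, and $n-z$ is a sum of at most $n/N^k=2^kC_1Q$ copies of $M\in S$. This proves that
$$
s_k(K)\le s_k^*(K)\le(2^k+1)C_1Q .
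$$

We turn to the lower bound, in which we use that $k\ge2$. Let $q=Q(K/2)$, so that $q\gtrsim Q$ by Lemma \ref{lem:Delta}(c). If $(m,q)=1$, colour $m^k$ by its residue modulo $q$. Otherwise colour it by the least prime factor of $(m,q)$. For large $K$ this takes $\rho(q)+\omega(q)\le K$ colours.

Let $n\equiv q\pmod{q^2}$. A sum in the colour of a prime $p\mid q$ is divisible by $p^2$, and $n$ is not. A sum of $j$ terms in the colour of a unit $a$ is congruent to $ja$ modulo $q$, so it can equal $n$ only if $q\mid j$. Hence $s_k(K)\ge q$.
\end{proof}

\section{Extremal colour classes and the proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $k\in\{1,2\}$. When $k=2$ we assume that $K$ is in the range of Theorem \ref{thm:sharp}. Put
$$
\Lambda=e^\gamma\log\log K\quad\text{if }k=1,\qquad\Lambda=4e^\gamma2^J\log\log K\quad\text{if }k=2 .
$$
Fix $0<\eps<1/20$, with $6\eps\le\eps_0$ if $k=2$. Let $K$ be large in terms of $\eps$, and let $n$ be large in terms of $K$. Define
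$$
t=(1+20\eps)K\Lambda,\quad t'=(1-\eps)t,\quad n'=(1-\eps)n,\quad N^k=n/t,\quad R^k=1/\eps .
$$
By \eqref{eq:Q12} and Lemma \ref{lem:Delta} we have $t\simeq Q(K)$ and $\Delta(t)\lesssim\Lambda$, with absolute constants. Also $t'\ge(1+18\eps)K\Lambda$.

We work with the measure
$$
\widetilde\mu=\sum_{N<p\le RN}\frac{kN^k\log p}{p^{k+1}}\,\delta_{p^k}\le k\mu .
$$
Its weight is chosen with the prime number theorem in progressions in mind. Under $\widetilde\mu$, as $n\to\infty$, the variable $j=n'/x$ has limiting distribution $dj/t'$ on $[\eps t',t']$. Independently of it, $x\bmod q$ becomes uniform on $\U_q$ for each fixed $q$. The total mass tends to $1-\eps$.

We will show that a colour class which fails to represent $n$ lies mostly in a set of the following kind.

\begin{lem}\label{lem:cut}
For every $\alpha$ with $\|\alpha\|\ge2/n'$,
$$
\widetilde\mu\big(\{x:\ \{\alpha x\}\le x/n'\}\big)<\frac{1-4\eps}K .
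$$
\end{lem}

\begin{proof}
Fix $K$ and consider any sequence of pairs $(n,\alpha)$ with $n\to\infty$ and $\|\alpha\|\ge2/n'$. It suffices to find a subsequence along which the upper limit of the measure is at most $(1-5\eps)/K$.

Suppose first that $n\|h\alpha\|\to\infty$ for every integer $h\ne0$. Apply Lemma \ref{lem:classical}(a),(b) with each $R'\le R$ in place of $R$. It shows that the corresponding exponential sums at $h\alpha$ tend to zero. So $(j,\alpha x)$ has limiting distribution $dj\,d\theta/t'$ on $[\eps t',t']\times\T$. The measure then tends to $\log(1/\eps)/t'$, which is small enough.

Otherwise, along a subsequence, $\alpha\equiv a/q+u_n/n'\pmod 1$ for a fixed reduced fraction $a/q$, where $u_n\to u\in\R$. Our set is defined by a closed condition on $(j,\alpha x)$. So the upper limit of its measure is at most $\mathcal I/t'$, where
$$
\mathcal I=\frac1{\rho(q)}\sum_{m}\lambda(m),\qquad\lambda(m)=\big|\{j\in[\eps t',t']:\ u-1\le mj/q\le u\}\big| .
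$$
Here $m$ runs over the integers lying in the coset $-a\,\U_q$ modulo $q$. The value $m=0$ occurs only if $q=1$. In that case $|u|\ge2$, so $\lambda(0)=0$. For $m>0$ we have
\begin{equation}\label{eq:lambda}
\lambda(\pm m)\le t',\qquad\lambda(m)+\lambda(-m)\le q/m .
\end{equation}
Let $y\ge3$ be a large constant depending on $\eps$, and put $B=\prod_{p\le y}p$. Write $\mathcal I=\mathcal I_1+\mathcal I_2$, according to whether $|m|\le B$ or $|m|>B$. It is enough to prove, uniformly in $a$, $q$ and $u$, that
\begin{equation}\label{eq:I}
\mathcal I_1\le(1-6\eps)t'/K,\qquad\mathcal I_2\le\eps t'/K .
\end{equation}

\emph{The term $\mathcal I_2$.} In this step the implied constants are absolute. We split the sum into ranges $z<|m|\le2z$ with $z\in\{B,2B,4B,\dots\}$.

For a given $z$ write $q^*=q_1q_2$, where $q_1$ is the product of the smallest prime factors of $q$, as many as possible subject to $q_1\le z$. Then $q_2$ is coprime to $B$. If $q_2>1$ and $p$ is its least prime factor, then $q_2/p<q/z$. Using Lemma \ref{lem:Delta}(a) twice, we get for large $K$
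$$
A(q_2)A(B)\lesssim\Delta\big(B\max(t,q/z)\big)\lesssim\Delta\big(\max(t,q/z)\big)\lesssim\Lambda\max\Big(1,\frac q{zt}\Big)^{1/2}.
$$
Moreover $A(B)\ge B/\varphi(B)\gtrsim\log y$.

Reducing modulo $q_1$, we see that the range contains at most $4z/A(q_1)$ admissible values of $m$. Also $1/\rho(q)\lesssim A(q_1)A(q_2)/q$. By \eqref{eq:lambda}, the range contributes
$$
\lesssim A(q_2)\min\Big(1,\frac{zt}q\Big)\lesssim\frac\Lambda{\log y}\min\Big(1,\frac{zt}q\Big)^{1/2}.
$$
The ranges with $z\le q/t$ form a geometric series. If $\lambda(m)\ne0$, then
$$
(|u|-1)\frac q{t'}\le|m|\le(|u|+1)\frac q{\eps t'} ,
$$
so only $O(\log(1/\eps))$ ranges with $z>q/t$ contribute. Thus $\mathcal I_2\lesssim\Lambda\log(1/\eps)/\log y$. This gives the second bound in \eqref{eq:I} once $y$ is large enough.
\smallskip

\emph{The term $\mathcal I_1$.} Since $\mathcal I_1\le2Bt'/\rho(q)$, we may assume that
\begin{equation}\label{eq:rho}
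\rho(q)\le4BK .
\end{equation}
Then $q\cdot B!\le K^3$ for large $K$. We use \eqref{eq:lambda} and Landau's bound $r/\varphi(r)\le(e^\gamma+o(1))\log\log r$ to get
$$
\mathcal I_1\le A(q)\sum_{\substack{1\le m\le B\\(m,q)=1}}\frac1m\le\tau(q)\frac{q\cdot B!}{\varphi(q\cdot B!)}\le(1+\eps)\tau(q)e^\gamma\log\log K .
$$
Note that $(1+\eps)\Lambda\le(1-6\eps)t'/K$. So we are done if $k=1$, and also if $k=2$ and $\tau(q)\le4\cdot2^J$.

Let $k=2$, and let $\omega'$ be the number of odd prime factors of $q$. We have $\tau(q)\le4\cdot2^{\omega'}$, and $\tau(q)=2^{\omega'}$ if $q$ is odd. Also $\rho(q)\ge\prod_{p\mid q,\,p>2}\frac{p-1}2$.

Suppose that $\omega'\ge J+2$, or that $\omega'=J+1$ and some odd prime $p\le B$ does not divide $q$. Then $\rho(q)\ge K_{J+1}(p_{J+2}-1)/B$, which contradicts \eqref{eq:rho} for large $K$.

The only case left is that $\omega'=J+1$ and every prime $p\le B$, including $2$, divides $q$. Then only $m=\pm1$ can occur in $\mathcal I_1$. At most one of the two does, because $-1$ is not a square modulo $3$. Therefore
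$$
\mathcal I_1\le t'/K_{J+1}\le(1-\eps_0)t'/K\le(1-6\eps)t'/K .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We show that $s_k^*(K)\le t$. Since $\eps$ is arbitrary, this gives the upper bounds.

Fix a colouring. Let $S$ be the part of a colour class lying in the support of $\widetilde\mu$, chosen so that $\widetilde\mu(S)\ge(1-2\eps)/K$. Let $\sigma$ be the normalized restriction of $\widetilde\mu$ to $S$, and fix $M\in S$. The elements of $S$ lie in $(n/t,n/(\eps t)]$. Hence any representation of $n$ as a sum of elements of $S$ has fewer than $t$ terms.

Suppose that there is no such representation. As we can always add copies of $M$, it follows that
\begin{equation}\label{eq:fail}
\text{no sum }z\le n\text{ of elements of }S\text{ satisfies }z\equiv n\pmod M .
\end{equation}

Apply Proposition \ref{prop:Z} with $\delta=\eps$ and with $\eta$ a small multiple of $\eps^2$, so that $Z\le\eps n/2$ always. If $\Xi_T$ were empty, then $Z$ would take every value modulo $M$, contrary to \eqref{eq:fail}. So we may choose $\xi_1\in\Xi_T$.

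Put $L=\lceil C_0/c\rceil$ and $D=L!$. These numbers depend only on $\eps$. Let $\xi_0=D^{-1}\xi_1\in\Z_M$. By Lemma \ref{lem:count}(b), each $\xi\in\Xi_T$ equals $m_\xi\xi_0$ for an integer $m_\xi$ with $1\le|m_\xi|\le LD$. Fourier inversion gives
$$
\big|M\,\mathbb P(Z\equiv z\bmod M)-F(\xi_0z/M)\big|\le\frac14,\qquad F(\theta)=1+\sum_{\xi\in\Xi_T}\widehat Z(\xi)e(-m_\xi\theta).
$$
The polynomial $F$ has mean $1$, degree at most $LD$, and coefficients bounded by $1$. So $\operatorname{Re}F\ge1/2$ on an arc whose length $c_1>0$ depends only on $\eps$. Every $z$ with $\xi_0z/M$ in this arc is congruent to a value of $Z$. By \eqref{eq:fail}, there is thus an arc $\mathcal A\subset\T$ of length $c_1$ such that
\begin{equation}\label{eq:miss}
\xi_0z/M\notin\mathcal A\quad\text{for every sum }z\le(1-\eps/2)n\text{ of elements of }S .
\end{equation}

Let $S_1=\{x\in S:\|\xi_1x/M\|\le1/(20T)\}$. Then $M\in S_1$ and
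\begin{equation}\label{eq:S1}
\widetilde\mu(S_1)\ge(1-\eps)(1-2\eps)/K\ge(1-3\eps)/K .
\end{equation}
For $x\in S_1$ we can write
$$
\xi_0x/M\equiv\beta(x)+\theta(x)\pmod 1,\qquad\beta(x)\in\tfrac1D\Z/\Z,\quad|\theta(x)|\le\frac1{20TD},
$$
with $\theta(M)=0$. The $\beta(x)$ generate a group $\frac1d\Z/\Z$ with $d\mid D$. Every element of this group is a sum of fewer than $d$ of the $\beta(x)$, with repetition allowed. Let $g_-\le0\le g_+$ be the least and greatest values of $\theta(x)/x$ on $S_1$, attained at $x_-$ and $x_+$.

Consider the sums
$$
z=z_0+h\,d\,x_\pm ,
$$
where $z_0$ is a sum of fewer than $d$ elements of $S_1$, and $h\ge0$ is an integer with $hdx_\pm\le n'$. For large $K$ they satisfy $z\le(1-\eps/2)n$. As $h$ increases, the number $hd\,\theta(x_\pm)$ moves in steps of size at most $D/T$ from $0$ to within $D/T$ of $n'g_\pm$. So every point of
$$
\tfrac1d\Z+[n'g_-,n'g_+]\pmod 1
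$$
lies within $2D/T$ of some $\xi_0z/M$. For large $K$ we have $2D/T<c_1/2$. By \eqref{eq:miss}, the set just displayed cannot be all of $\T$. Therefore $d(g_+-g_-)<1/n'$.

Now put $\alpha=d\xi_0/M-dg_-$. For $x\in S_1$ we have
$$
\alpha x\equiv d\big(\theta(x)-g_-x\big)\pmod 1,\qquad 0\le d\big(\theta(x)-g_-x\big)\le x/n' .
$$
Since $d\xi_0\ne0$ in $\Z_M$, we also have $\|\alpha\|\ge1/M-1/n'\ge2/n'$. Thus \eqref{eq:S1} contradicts Lemma \ref{lem:cut}, and the upper bounds are proved.
\bigskip

Finally we give the colourings which show that these bounds are sharp.

For $k=1$ let $r$ be the product of the primes up to $\frac12\log K$, and put $q=r\lfloor(K-1)/\varphi(r)\rfloor$. Then $\varphi(q)\le K-1$, and $q=(1+o(1))K\Lambda$ by Mertens' theorem. Colour the primes not dividing $q$ by their residues modulo $q$, and give one further colour to the remaining primes. Every large multiple of $q$ then needs at least $q$ summands.

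For $k=2$ let $q=p_1\cdots p_{J-1}\ell$, where $\ell$ is the largest prime with
$$
K_{J-1}\frac{\ell-1}2\le K-J-1 .
$$
Since $K\ge(1+\eps_0)K_J$, we have $\ell\ge p_J$ for large $K$. The prime number theorem gives $\ell=(2+o(1))K/K_{J-1}$. As $\log p_J=(1+o(1))\log\log K$, it follows that
$$
8q=(8+o(1))\,2^JK\prod_{i<J}\frac{p_i}{p_i-1}=(1+o(1))K\Lambda .
$$
If $(m,2q)=1$, colour $m^2$ by its residue modulo $q$. Otherwise colour it by the least prime factor of $(m,2q)$. This takes at most $K$ colours. Recall that odd squares are $1$ modulo $8$.

Among the squares of primes, each colour of the second kind has a single element. So a large multiple of $8q$ needs at least $8q$ summands, and $s_2^*(K)\ge8q$.

Among all squares, take $n\equiv q\pmod{q^2}$ and $n\equiv7q\pmod 8$. No colour of the second kind represents $n$. A representation with $j$ terms in a colour of the first kind has $q\mid j$ and $j\equiv7q\pmod 8$. Hence $s_2(K)\ge7q$.
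\end{proof}

\end{document}
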